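\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Al{\operatorname{Allow}}
\newcommand\Pat{\operatorname{Pat}}
\newcommand\R{\mathbb{R}}
\newcommand\Io{I^\circ}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Permutations and the rigidity of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a map $T$ and a real-valued observable $\varphi$, a permutation of length $n$ is an allowed pattern if it records the relative order of $\varphi(z),\varphi(Tz),\dots,\varphi(T^{n-1}z)$ for some point $z$. For piecewise monotone interval maps, the set of allowed patterns is known to determine the entropy. We prove that it determines the whole system, up to an increasing change of scale. This holds for transitive piecewise monotone maps, and in every dimension for chaotic systems that are real-analytic with finitely many points giving a constant series, or smooth and generically observed. For diffeomorphisms in dimension at least two the patterns also determine the smooth structure: generically observed strange attractors with the same allowed patterns are $C^\infty$ conjugate, so they have the same Hausdorff dimension and the same unstable multipliers. We also show that both parameters of a chaotic H\'enon attractor are determined by its forbidden patterns.
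\end{abstract}

\section{Introduction}

The relative order of consecutive values is one of the simplest features of a time series, and it does not depend on the scale in which the values are measured. When the series is produced by a deterministic rule, usually only some permutations occur as such relative orders. They are the allowed patterns of the rule, and the others are its forbidden patterns. The existence of forbidden patterns is used to detect determinism, both for interval maps~\cite{AEK} and in higher dimensions~\cite{AK}.

Allowed patterns carry more information than the mere presence of a rule. Bandt, Keller and Pompe~\cite{BKP} proved that, for a piecewise monotone map, their exponential growth rate is the topological entropy. The patterns themselves have been described for shifts~\cite{Elishifts} and signed shifts~\cite{Arc,EM}. For $\beta$-shifts, Elizalde~\cite{Elibeta} showed that the set of allowed patterns grows with $\beta$, and found the value of $\beta$ at which each permutation appears. The first of the general problems listed in~\cite{Elishifts} is to understand how the allowed patterns depend on the map. Maps that are conjugate by an increasing homeomorphism clearly have the same patterns~\cite{AEK}, so the question is whether anything else is lost in passing from a system to its set of patterns.

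We show that, for chaotic systems, nothing else is lost. Theorem~\ref{th:rigid} says that the set of allowed patterns is a complete invariant for transitive piecewise monotone maps, for real-analytic chaotic systems under a mild finiteness condition, and for smooth chaotic systems with a generic observable. It is an ordinal counterpart of Takens' theorem~\cite{Tak}, which reconstructs a system from the numerical values of its time series.

On an interval, patterns can only see the topology of a map, and not its slopes. The situation changes for diffeomorphisms in dimension two or more. Theorems~\ref{th:manifold} and~\ref{th:attractor} show that two generically observed systems with the same patterns are \emph{smoothly} conjugate. Thus a set of permutations, with no frequencies attached, determines the Hausdorff dimension of a hyperbolic attractor, its physical measure, and the positive Lyapunov exponents of that measure. For chaotic diffeomorphisms of closed manifolds of the same dimension, even an inclusion between the sets of patterns forces a smooth conjugacy, so there is no analogue of the nested family of $\beta$-shifts. All these results use patterns of every length, and we do not obtain rates for finite lengths.

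The closest earlier results that we know of concern the states of one given system. In the presence of an ergodic measure, order patterns separate almost all points that the time series separates~\cite{KS,AKM}; see also~\cite{HSF}. Frequencies of patterns are used in~\cite{AAA} to estimate the parameter of a unimodal map. The one-dimensional case of our theorem, which is the easiest one, can be regarded as a form of kneading theory~\cite{MT} in which the partition is not given. Two of the methods that we use to prove smoothness come from other subjects. One is the rigidity of webs~\cite{DJ}, in the form of an integration argument from the theory of functional equations~\cite{Jar}. The other is the rescaling of maps close to the identity, used for groups of one-dimensional diffeomorphisms in~\cite{Nak,Reb}.

In Section~\ref{sec:background} we define allowed patterns and the three classes of systems. In Section~\ref{sec:limits} we show that certain strict inequalities between entries of a time series survive in the limit, and in Section~\ref{sec:top} we deduce that the patterns determine the system. Sections~\ref{sec:smooth} and~\ref{sec:attractors} establish smoothness for manifolds and for attractors, respectively. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:henon} treats the H\'enon map.

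\section{Background and notation}\label{sec:background}

Smooth means $C^\infty$, and arithmetic progressions are infinite. A set of nonnegative integers has \emph{positive density} if, for some $\delta>0$, it occupies a proportion at least $\delta$ of arbitrarily long intervals (that is, its upper Banach density is positive). Standard facts on hyperbolic periodic points can be found in~\cite{KH}.

\subsection{Allowed patterns of a system}

A \emph{signal} is a real sequence $x=x_0x_1x_2\dots$. Convergence of signals is entrywise, $\sigma$ denotes the left shift, and $h(x)=h(x_0)h(x_1)\dots$ for a real function $h$. If $x_0,\dots,x_{n-1}$ are distinct, $\Pat(x,n)$ is the permutation of $\{1,\dots,n\}$ whose entries are in the same relative order. The signals with a given pattern form an open set.

A \emph{signal space} is a compact set $K$ of signals with $\sigma K\subseteq K$. Its set of \emph{allowed patterns} is
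$$\Al(K)=\{\Pat(x,n):x\in K,\ n\ge1\},$$
and all other permutations are \emph{forbidden}. The \emph{range} of $K$ is the set $I$ of entries of its signals, and $\Io$ is the interior of $I$. Two signal spaces are \emph{order-isomorphic} if $K'=h(K)$ for an increasing homeomorphism $h$ between their ranges.

A continuous map $T$ is \emph{mixing} if $T^nU\cap V\ne\emptyset$ for all nonempty open sets $U,V$ and all large $n$. We call an orbit \emph{full} if it visits every nonempty open set infinitely often. On a compact metric space, the points with full orbit form a residual set as soon as there is one, and this is the case for mixing maps.

\begin{definition}
A signal space $K$ is \emph{transitive} if its range is an interval and it contains a signal with distinct entries and full orbit. Such a signal is \emph{typical} if its entries lie in $\Io$. A transitive signal space is \emph{chaotic} if $\sigma$ is mixing on $K$ and has an invariant probability measure with support $K$.
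\end{definition}

The last condition holds, for example, if periodic points are dense. In a transitive signal space, the closed sets $\{z:z_i=z_j\}$ for $i\neq j$ and $\{z:z_i=c\}$ have empty interior, since they are visited at most once by a full orbit with distinct entries. By Baire's theorem, \emph{the typical signals whose entries avoid a given countable set are dense in $K$}. We will use this fact often.

A \emph{system} $(X,T,\varphi)$ consists of a compact metric space $X$ and continuous maps $T:X\to X$ and $\varphi:X\to\R$. We write $\varphi_i=\varphi\circ T^i$. The signal of $z\in X$ is $\varphi_0(z)\varphi_1(z)\dots$. These signals form a signal space $K_X$, and we put $\Al(X)=\Al(K_X)$. The system is \emph{chaotic} if $X$ is connected, $\varphi$ is not constant on $X$, and $T$ is mixing on $X$ and has an invariant probability measure with support $X$.

\begin{lemma}\label{lem:visits}
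Let $T$ be a mixing map of a compact metric space $X$ having an invariant probability measure $\mu$ with support $X$, and let $z$ have a full orbit.
\begin{enumerate}
\item The points $T^lz$, with $l$ in any arithmetic progression, are dense in $X$.
\item For every nonempty open $U$, the set $\{l:T^lz\in U\}$ has positive density.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\ge1$, and let $A_r$ be the set of accumulation points of $(T^{r+pn}z)_n$. The closed $T^p$-invariant sets $A_0,\dots,A_{p-1}$ cover $X$. One of them has interior points, and so it equals $X$ by mixing. Since $T$ is onto and $TA_r\subseteq A_{r+1}$, they all equal $X$.

For (ii), integration with respect to $\mu$ shows that, for each $L$, some point visits $U$ at least $\mu(U)L$ times in its first $L$ steps. The points with this property form an open set, which the orbit of $z$ enters.
\end{proof}

\subsection{Piecewise monotone maps}

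A map $f:[0,1]\to[0,1]$ is \emph{piecewise monotone} if there is a finite set $C\supseteq\{0,1\}$ such that $f$ is continuous and strictly monotone on each component of the complement of $C$. These components are the \emph{laps}. We disregard the countably many orbits that meet $C$, we let $K_f$ be the closure of the set of the remaining orbits $t,f(t),f^2(t),\dots$, and we put $\Al(f)=\Al(K_f)$. For continuous maps and for the maps $M_\beta(t)=\beta t\bmod 1$, the disregarded orbits produce no additional patterns. We call $f$ \emph{transitive} if some orbit avoiding $C$ is dense, in which case $K_f$ is transitive.

\subsection{Analytic systems}

A system is \emph{analytic} if $T:M\to M$ and $\varphi:M\to\R$ are real-analytic on a real-analytic manifold $M\supseteq X$, and only finitely many points of $X$ have a constant signal. The map need not be invertible, and $M$ need not be compact.

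Call a subset of $X$ \emph{analytically closed} if it is the set of common zeros in $X$ of a family of analytic functions on $M$. These are the closed sets of a topology for which $T$ is continuous. By a theorem of Frisch~\cite{Fri}, the ring of germs of analytic functions along a closed coordinate ball is Noetherian. Since $X$ is covered by finitely many balls, decreasing chains of analytically closed sets stabilize. Therefore the following theorem applies.

\begin{theorem}[\cite{BGT}]\label{th:BGT}
Let $T$ be a continuous self-map of a Noetherian topological space, $z$ a point, and $Z$ a closed set. If $\{l:T^lz\in Z\}$ has positive density, then it contains an arithmetic progression.
\end{theorem}

\subsection{Regular systems}

Let $M$ be a closed connected smooth manifold of dimension $d\ge1$. A smooth diffeomorphism $T$ of $M$ is \emph{nondegenerate} if it has finitely many periodic points of each period and, at those of period $k\le 2d$, the eigenvalues of $DT^k$ are simple and different from $1$. A generic diffeomorphism is nondegenerate. By a \emph{leaf} we mean $M$ itself, or the unstable manifold $W^u(p)$ of a hyperbolic periodic point, provided that it has positive dimension. There are countably many leaves.

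A system $(X,T,\varphi)$ with $X=TX\subseteq M$ is \emph{regular} if $T$ is nondegenerate and $\varphi$ is a smooth function on $M$ with the following properties.
\begin{itemize}
\item[(R1)] For some $m$, the map $(\varphi_0,\dots,\varphi_{m-1}):M\to\R^m$ is an embedding.
\item[(R2)] For each nonperiodic $z$, the numbers $\varphi_i(z)$ are pairwise distinct from some index on.
\item[(R3)] On each leaf, $\varphi$ is a Morse function with distinct critical values and no periodic critical point.
\item[(R4)] At a nonperiodic point of a leaf $W$ of dimension at least two, no four of the differentials of the functions $\varphi_i|_W$ lie on a line through the origin.
\end{itemize}

\begin{proposition}\label{prop:generic}
If $T$ is nondegenerate, then (R1)--(R4) hold for a residual set of $\varphi\in C^\infty(M)$.
\end{proposition}

\begin{proof}
Takens' theorem~\cite{Tak}, in the form given in~\cite{Sta}, states that for such $T$, (R1) holds with $m=2d+1$ on an open dense set. Each leaf is an increasing union of compact embedded submanifolds, and there are countably many periodic points, so (R3) is a countable intersection of classical open dense conditions.

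Embed $M$ in a Euclidean space, and consider the functions $\varphi+a$, where $a$ ranges over the polynomials of a fixed large degree. By varying $a$, we can prescribe values and differentials at any $2d+2$ distinct points. Fix $d+1$ disjoint pairs of indices $\{i,j\}$, and consider the points $z$ whose corresponding $2d+2$ iterates are distinct. The equations $(\varphi+a)(T^iz)=(\varphi+a)(T^jz)$ define a submanifold of codimension $d+1$ in the space of pairs $(z,a)$. Its projection to the $a$ coordinate has measure zero, so for almost every $a$ there is no solution $z$. Having no solution in a given compact set of such points is an open condition. Hence, for a residual set of $\varphi$, no signal of a nonperiodic point has $d+1$ disjoint pairs of equal entries, which gives (R2).

The same argument gives (R4). If $u=\dim W\ge2$, the $4\times u$ matrices of rank at most one form a closed union of two submanifolds of codimension at least $3(u-1)>u$.
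\end{proof}

\begin{lemma}\label{lem:KX}
If an analytic or regular system is chaotic, then so is its signal space.
\end{lemma}

\begin{proof}
We only need a point with full orbit whose signal has distinct entries. In the regular case, (R2) shows that a late enough point of any full orbit will do. In the analytic case it suffices to check that $Z=\{z\in X:\varphi_i(z)=\varphi_j(z)\}$ has empty interior for $i<j$. Otherwise, Lemma~\ref{lem:visits} and Theorem~\ref{th:BGT} give $Z=X$. Then $\varphi_i$ is invariant under $T^{j-i}$, so it is constant by mixing. Since $T$ maps $X$ onto itself, $\varphi$ is constant too, which is a contradiction.
\end{proof}

\section{Limits of signals with the same patterns}\label{sec:limits}

We say that a sequence of signals $y^{(n)}$ \emph{follows} $x$ if $\Pat(y^{(n)},n)=\Pat(x,n)$ for all $n$. Its subsequences then follow $x$ as well. If $y^{(n)}\to y$, then $x_i<x_j$ implies $y_i\le y_j$. In this section we show that, for our systems, equality cannot occur.

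Call a pair of signal spaces $(K,K')$ \emph{admissible} if either $K$ is transitive and $K'$ comes from a piecewise monotone map, or $K$ is chaotic and $K'$ comes from an analytic or regular system.

\begin{proposition}\label{prop:strict}
Let $(K,K')$ be admissible, and let $x\in K$ be typical. Suppose that $y^{(n)}\in K'$ follows $x$ and converges to $y$. Then $x_i<x_j$ implies $y_i<y_j$.
\end{proposition}

The proof requires three lemmas. The first one turns a relation between two signals into a relation between signal spaces.

\begin{lemma}\label{lem:h}
Let $x$ be a typical signal of a transitive space $K$, and let $y$ be a signal such that $x_i<x_j$ implies $y_i\le y_j$. There is a nondecreasing $h:\Io\to\R$ with $h(x)=y$. If all the entries of $z\in K$ are points of $\Io$ where $h$ is continuous, then $h(z)$ is a limit of shifts of $y$. If $y$ has distinct entries, then $h$ is strictly increasing.
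\end{lemma}

\begin{proof}
Let $h(t)=\sup\{y_i:x_i\le t\}$. Since the $x_i$ are dense in $I$, this is finite on $\Io$, and it is strictly increasing if the $y_i$ are distinct. If $\sigma^{n_k}x\to z$, then $\sigma^{n_k}y=h(\sigma^{n_k}x)\to h(z)$.
\end{proof}

A signal $v$ is \emph{linearly recursive} if $v_{i+r}=\sum_{j<r}a_jv_{i+j}$ for all $i\ge0$, for some $r\ge1$ and some constants $a_j$.

\begin{lemma}\label{lem:linear}
Let $x$ be a typical signal of a chaotic space $K$. If $v$ is linearly recursive and $x_i<x_j$ implies $v_i\le v_j$, then $v$ is constant.
\end{lemma}

\begin{proof}
Write $v=h(x)$ as in Lemma~\ref{lem:h}, and let $K_0\subseteq K$ be the residual invariant set of signals whose entries are continuity points of $h$. For $z\in K_0$, the signal $h(z)$ satisfies the same recurrence as $v$. Thus $V(z)=(h(z_0),\dots,h(z_{r-1}))$ is continuous on $K_0$, and $V(\sigma z)=AV(z)$ for a fixed matrix~$A$.

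Suppose that $V$ is not constant. The complex span of the vectors $V(z)-V(z')$ is nonzero and $A$-invariant, so it carries a linear form $\ell\ne0$ with $\ell\circ A=\alpha\ell$ for some $\alpha$. The function $D(z,z')=|\ell(V(z)-V(z'))|$ is continuous on $K_0\times K_0$, vanishes on the diagonal, and is positive somewhere. Since $\sigma\times\sigma$ is mixing, some $(z,z')\in K_0\times K_0$ has a full orbit in $K\times K$. Then the geometric sequence
$$D(\sigma^nz,\sigma^nz')=|\alpha|^nD(z,z')$$
accumulates both at zero and at a positive number, which is impossible. Hence $V$ is constant, so $h$ is constant on a dense subset of $\Io$, and therefore on $\Io$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $K'$ be the signal space of an analytic or regular system.
\begin{enumerate}
\item If $y\in K'$ and $\{l:y_l=c\}$ has positive density, then this set contains an arithmetic progression.
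\item Suppose that $y^{(n)}\in K'$ converges to a constant signal, and that $y^{(n)}_0\ne y^{(n)}_1$. Then, for suitable $\epsilon_n>0$ and along a subsequence, the limits
$$v_i=\lim_{n}\,(y^{(n)}_i-y^{(n)}_0)/\epsilon_n$$
exist and form a nonconstant linearly recursive signal.
\end{enumerate}
\end{lemma}

\begin{proof}
In the analytic case, (i) is Theorem~\ref{th:BGT}. In the regular case, (R2) forces $y$ to be periodic.

For (ii), let $y^{(n)}$ be the signal of $z_n\in X$. We may assume that $z_n\to q$, where $q$ has a constant signal and $z_n\neq q$.

In the regular case, $q$ and $Tq$ have the same signal, so $q$ is fixed by (R1). Working in a chart, let $A=DT(q)$ and $\epsilon_n=|z_n-q|$, and assume that $(z_n-q)/\epsilon_n\to e\neq0$. Then $v_i=d\varphi(A^ie)-d\varphi(e)$, which is linearly recursive. If it were constant, we would have $d\varphi(A^i(A-1)e)=0$ for all $i$, so $Ae=e$ by (R1). This contradicts nondegeneracy.

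In the analytic case, the forward orbit of $q$ is finite, because its points have constant signals. Let $\Delta_j=\varphi_{j+1}-\varphi_j$. Rings of analytic germs are Noetherian, so there is an $r\ge1$ such that, near each point of this orbit, $\Delta_r=\sum_{j<r}a_j\Delta_j$ with analytic coefficients $a_j$. Let $\epsilon_n=\max_{j<r}|\Delta_j(z_n)|>0$, and pass to a subsequence such that $w_j=\lim\Delta_j(z_n)/\epsilon_n$ exists for $j<r$. Evaluating the relation at $T^iz_n$, we see by induction that the limit exists for all $j$, and that
$$w_{i+r}=\sum_{j<r}a_j(T^iq)\,w_{i+j}.$$
The coefficients are eventually periodic in $i$. The Cayley--Hamilton theorem, applied to the product of the companion matrices over one period, shows that $w$ is linearly recursive. So is its sequence of partial sums $v$, which is not constant because $w\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
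Suppose that $x_i<x_j$ and $y_i=y_j=c$. Then $y_l=c$ whenever $x_i<x_l<x_j$, which happens for infinitely many $l$.

Assume first that $K'=K_f$. After a small perturbation, each $y^{(n)}$ is an orbit that avoids $C$. Passing to a subsequence, we may assume that for each $l$ the sign $s_l\in\{-,0,+\}$ of $y^{(n)}_l-y_l$ does not depend on $n$ for large $n$. The pair $(y_l,s_l)$ determines the lap that contains $y^{(n)}_l$ for large $n$, and it also determines $(y_{l+1},s_{l+1})$. Since $y_l=c$ infinitely often, these pairs are eventually periodic. Let $p$ be twice a period, so that $p$ consecutive steps use an even number of decreasing laps. For large $l$, and then large $n$, the points $y^{(n)}_l$ and $y^{(n)}_{l+p}$ pass through the same laps during $p$ steps. It follows that $x_l<x_{l+p}$ if and only if $x_{l+p}<x_{l+2p}$. Thus $x$ is eventually monotone on each residue class modulo $p$, and its entries cannot be dense in $I$.

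In the other cases, $\{l:y_l=c\}$ has positive density by Lemma~\ref{lem:visits}(ii), so it contains an arithmetic progression by Lemma~\ref{lem:tame}(i). The entries of $x$ along this progression are dense in $I$ by Lemma~\ref{lem:visits}(i). Every entry of $x$ lies between two of them, and so $y$ is constant. Now Lemma~\ref{lem:tame}(ii) produces a nonconstant linearly recursive $v$ such that $x_k<x_l$ implies $v_k\le v_l$, contradicting Lemma~\ref{lem:linear}.
\end{proof}

\section{Recovering a system: from permutations to signals}\label{sec:top}

In this section we decide when one set of allowed patterns contains another, and when the two are equal. An \emph{order-embedding} of a transitive space $K$ in $K'$ is a strictly increasing function $h:\Io\to\R$ such that $h(z)\in K'$ for every $z\in K$ whose entries avoid a certain countable set $D\supseteq I\setminus\Io$. We do not require $h$ to be continuous.

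\begin{theorem}\label{th:incl}
Let $(K,K')$ be admissible. Then $\Al(K)\subseteq\Al(K')$ if and only if there is an order-embedding of $K$ in $K'$.
\end{theorem}

\begin{proof}
Suppose that $\Al(K)\subseteq\Al(K')$, and let $x\in K$ be typical. Some sequence in $K'$ follows $x$, and by compactness we can take it to converge to some $y\in K'$. By Proposition~\ref{prop:strict}, the function given by Lemma~\ref{lem:h} is an order-embedding. Conversely, each allowed pattern of $K$ is realized by a signal $z$ avoiding $D$, and $h(z)$ realizes the same pattern.
\end{proof}

The next result rules out proper embeddings of a system in itself.

\begin{proposition}\label{prop:self}
Let $(K,K)$ be admissible, and let $x\in K$ be typical. Every sequence in $K$ that follows $x$ converges to $x$.
\end{proposition}

\begin{proof}
Let $y$ be a limit point of the sequence. By Proposition~\ref{prop:strict} and Lemma~\ref{lem:h}, we have $y=h(x)$ for an order-embedding $h$ of $K$ in itself, which necessarily maps $\Io$ into $\Io$. We claim that $h$ is the identity.

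Choose a typical $z\in K$ avoiding the countable set $\bigcup_{n\ge0}h^{-n}(D)$. The signals $h^n(z)$ belong to $K$ and follow $z$. They converge, because each sequence $(h^n(t))_n$ is monotone and bounded. If $h(t)\ne t$ for some $t$, then $h^n(s)$ has the same limit for all $s$ between $t$ and $h(t)$. Infinitely many entries of $z$ lie in this interval, so $\lim h^n(z)$ has repeated entries. This contradicts Proposition~\ref{prop:strict}.
\end{proof}

We can now prove our first main result. Note that only one of the two spaces is assumed to come from a finite-dimensional system.

\begin{theorem}\label{th:rigid}
Suppose that either
\begin{enumerate}
\item $K$ comes from a transitive piecewise monotone map and $K'$ is any transitive signal space, or
\item $K$ comes from a chaotic analytic or regular system and $K'$ is any chaotic signal space.
\end{enumerate}
Then $\Al(K)=\Al(K')$ if and only if $K$ and $K'$ are order-isomorphic.
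\end{theorem}

\begin{proof}
Only the forward implication needs proof. Both $(K',K)$ and $(K,K)$ are admissible, using Lemma~\ref{lem:KX} in case (ii). Let $I$ and $I'$ be the ranges of $K$ and $K'$, and let $h$ be an order-embedding of $K'$ in $K$, given by Theorem~\ref{th:incl}. Its values lie in $I$.

Let $x\in K$ be typical. Since $\Al(K)\subseteq\Al(K')$, there is a sequence $y^{(n)}\in K'$ that follows $x$, and we can choose it so that it avoids the exceptional set of $h$. Then $h(y^{(n)})\in K$ also follows $x$, so it converges to $x$ by Proposition~\ref{prop:self}. In particular the image of $h$ is dense in $I$. Hence $h$ has no jumps, and it extends to an increasing homeomorphism $I'\to I$. By continuity, $h(K')\subseteq K$. Finally, $h(K')$ is closed and invariant and it contains $x$, so it equals $K$.
\end{proof}

\begin{corollary}\label{cor:conj}
\begin{enumerate}
\item Two transitive piecewise monotone maps $f,g$ have the same allowed patterns if and only if $h\circ f=g\circ h$ outside a finite set, for some increasing homeomorphism $h$ of $[0,1]$.
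\item Let $(X,T,\varphi)$ and $(Y,S,\psi)$ be chaotic systems, each one analytic or regular, in which different points have different signals. Then $\Al(X)=\Al(Y)$ if and only if there are a homeomorphism $F:X\to Y$ and an increasing homeomorphism $h:\varphi(X)\to\psi(Y)$ such that
\begin{equation}\label{eq:conj} F\circ T=S\circ F\quad\mbox{and}\quad \psi\circ F=h\circ\varphi.\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), note that a signal of $K_f$ starting with $t\notin C$ has $f(t)$ as its next entry. For (ii), let $F(z)$ be the point whose signal is obtained by applying $h$ to the signal of $z$.
\end{proof}

In a regular system, different points always have different signals, by (R1).

A forbidden pattern is \emph{basic} if all its proper consecutive subpatterns are allowed. Elizalde and Liu~\cite{EL} ask which maps have infinitely many basic forbidden patterns, and sufficient conditions for interval maps are given in~\cite{EL,ABL}. Proposition~\ref{prop:self} settles this for our chaotic systems in all dimensions.

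\begin{corollary}
Every space $K$ as in Theorem~\ref{th:rigid} has infinitely many basic forbidden patterns.
\end{corollary}

\begin{proof}
Let $x\in K$ be typical, and avoiding $C$ if $K=K_f$. There is an $m$ such that every signal of $K$ starting with $x_0\dots x_{m-1}$ continues with $x_m$. This is clear for $K_f$ and for regular systems. For analytic systems it holds because the analytically closed sets $\{(z,z'):\varphi_i(z)=\varphi_i(z')\mbox{ for }i<m\}$ of $X\times X$ stabilize.

Suppose that all basic forbidden patterns have length at most $L$. Change $x_m$ slightly, obtaining a signal $\tilde x\ne x$ with distinct entries in $\Io$ whose blocks of length $L$ have the same patterns as those of $x$. All the patterns of $\tilde x$ are then allowed, so some sequence $y^{(n)}\in K$ follows $\tilde x$. By Proposition~\ref{prop:self}, $\sigma^{m+1}y^{(n)}\to\sigma^{m+1}x$. The entries of $\sigma^{m+1}x$ are dense in $I$, so comparison with them shows that $y^{(n)}\to\tilde x$. Thus $\tilde x\in K$, contradicting the choice of $m$.
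\end{proof}

\section{Recovering a system: the smooth structure}\label{sec:smooth}

Equation~(\ref{eq:conj}) implies that $\psi_i\circ F=h\circ\varphi_i$ for all $i$, with a single function $h$ of one variable. In dimension at least two this is a very strong constraint. In this section we exploit it when the system is chaotic on a whole manifold.

\begin{theorem}\label{th:manifold}
Let $(M,T,\varphi)$ and $(N,S,\psi)$ be regular systems on closed connected manifolds of the same dimension $d\ge2$, and suppose that the first one is chaotic. If $\Al(M)\subseteq\Al(N)$, then equation~(\ref{eq:conj}) holds for a smooth diffeomorphism $F:M\to N$ and an increasing homeomorphism $h$. In particular, $\Al(M)=\Al(N)$.
\end{theorem}

We state the lemmas in a form that will also serve in the next section. In them, $(X,T,\varphi)$ and $(Y,S,\psi)$ are regular systems with $X\subseteq M$ and $Y\subseteq N$, the set $I=\varphi(X)$ is an interval, and $\Psi=(\psi_0,\dots,\psi_{m-1})$ is an embedding of $N$. For each $k$, the map $\Psi\circ S^k$ is an embedding too. Hence there is a smooth function $G_k:\R^m\to\R$ such that
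\begin{equation}\label{eq:G} y_0=G_k(y_k,\dots,y_{k+m-1})\quad\mbox{for all }y\in K_Y.\end{equation}

\begin{lemma}\label{lem:surface}
Suppose that $X$ is the closure of a leaf $W$ with $\dim W\ge2$, and let $c\in\Io$. There are an integer $k\ge1$ and a smooth map $\gamma$ from a neighborhood of $(c,0)\in\R^2$ to $W$ such that $\varphi(\gamma(s,t))=s$, and such that the functions $g_i=\varphi_{k+i}\circ\gamma$, for $0\le i<m$, take values in $\Io$ and satisfy $\partial g_i/\partial t\ne0$.
\end{lemma}

\begin{proof}
The level set $\{w\in W:\varphi(w)=c\}$ disconnects $W$, so it is uncountable. By (R3), it contains a nonperiodic point $w$ that is not critical for $\varphi|_W$. By (R2) and (R4), for all large $j$ we have that $\varphi_j(w)\in\Io$ and that the differential of $\varphi_j|_W$ at $w$ is not a multiple of that of $\varphi|_W$. For large $k$, we can therefore find a vector $e$ tangent to $W$ at $w$ with $d\varphi(e)=0$ and $d\varphi_{k+i}(e)\ne0$ for $0\le i<m$. Using $\varphi$ as one of the local coordinates on $W$, choose $\gamma$ with $\varphi(\gamma(s,t))=s$, $\gamma(c,0)=w$ and $\partial_t\gamma(c,0)=e$.
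\end{proof}

\begin{lemma}\label{lem:bootstrap}
Suppose that $X$ is the closure of a leaf of dimension at least two, and that equation~(\ref{eq:conj}) holds. Then $h$ is smooth on $\Io$.
\end{lemma}

\begin{proof}
We use the integration method of~\cite{Jar}. Assume that $h$ is of class $C^r$ on $\Io$, as is the case for $r=0$. Let $c\in\Io$. By Lemma~\ref{lem:surface} and equation~(\ref{eq:G}),
$$h(s)=G_k\big(h(g_0(s,t)),\dots,h(g_{m-1}(s,t))\big)$$
on a rectangle around $(c,0)$. Being monotone, $h$ is differentiable almost everywhere, and $h'$ is integrable. Since $\partial g_i/\partial t\neq0$, for \emph{every} $s$ and almost every $t$ the function $h$ is differentiable at all the points $g_i(s,t)$. By the chain rule, $h$ is differentiable at $s$, and for almost every $t$,
$$h'(s)=\sum_{i}A_i(s,t)\,h'(g_i(s,t)),\qquad\mbox{where } A_i=\partial_iG_k(h\circ g_0,\dots,h\circ g_{m-1})\,\frac{\partial g_i}{\partial s}.$$
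The functions $A_i$ are of class $C^r$. Multiply by a smooth function of $t$ with integral one and small support, integrate, and substitute $v=g_i(s,t)$ in the $i$th term. For $s$ near $c$ we get
$$h'(s)=\sum_i\int B_i(s,v)\,h'(v)\,dv,$$
where each $B_i$ is of class $C^r$ and vanishes for $v$ outside a compact subset of $\Io$. The right hand side is a $C^r$ function of $s$. Since $c$ was arbitrary, $h$ is of class $C^{r+1}$ on $\Io$, and the lemma follows by induction.
\end{proof}

A map $F:X\to N$ is called \emph{smooth} if, near each point of $X$, it is the restriction of a smooth map defined on an open subset of $M$.

\begin{lemma}\label{lem:F}
Suppose that equation~(\ref{eq:conj}) holds, that $h$ is smooth on $\Io$, and that each periodic point of $X$ lies on a leaf contained in $X$. Then $F$ is smooth.
\end{lemma}

\begin{proof}
Let $z\in X$. We have $\varphi_i(z)\in\Io$ for all large $i$. For nonperiodic $z$ this follows from (R2). For periodic $z$ it follows from (R3), since $T^iz$ is a noncritical point of a leaf contained in $X$. Let $R$ be a smooth left inverse of $\Psi$, defined on a neighborhood of $\Psi(N)$. On $X$ we have
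$$F=S^{-k}\circ R\circ(h\circ\varphi_k,\dots,h\circ\varphi_{k+m-1}),$$
and for large $k$ the right hand side is smooth on a neighborhood of $z$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:manifold}]
By Lemma~\ref{lem:KX} and Theorem~\ref{th:incl}, there is an order-embedding $h$ of $K_M$ in $K_N$. The set $M_0$ of points whose signals avoid its exceptional set is dense in $M$.

We claim that $h$ is continuous at each $c\in\Io$. Apply Lemma~\ref{lem:surface} with $W=M$. As $h$ has countably many discontinuities, there is a $t$ such that $h$ is continuous at all the points $g_i(c,t)$. Let $w=\gamma(c,t)$. By equation~(\ref{eq:G}),
$$h(\varphi(z))=G_k\big(h(\varphi_k(z)),\dots,h(\varphi_{k+m-1}(z))\big)\quad\mbox{for }z\in M_0,$$
and the right hand side has a limit as $z\to w$. Since $\varphi(\gamma(s,t))=s$, we can approach $w$ by points of $M_0$ with $\varphi(z)<c$, and also by points with $\varphi(z)>c$. So the two one-sided limits of $h$ at $c$ agree, which proves the claim.

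It follows that $h$ extends continuously to $I$, and that $h(K_M)\subseteq K_N$. This defines a continuous injection $F:M\to N$ satisfying equation~(\ref{eq:conj}). By invariance of domain its image is open and closed, so $F$ is a homeomorphism. Lemmas~\ref{lem:bootstrap} and~\ref{lem:F} show that $F$ is smooth. Exchanging the two systems, so is $F^{-1}$.
\end{proof}

\section{Strange attractors}\label{sec:attractors}

An attractor may contain no surface at all, and then the method of the previous section does not apply. In this section we replace the surface with a sequence of arcs that accumulate on an unstable manifold. Recall that a homoclinic point of a hyperbolic periodic point $p$ is a point of $W^s(p)\cap W^u(p)$ other than $p$.

\begin{definition}
A chaotic regular system $(X,T,\varphi)$ is a \emph{strange attractor} if
\begin{itemize}
\item each periodic point $p\in X$ is hyperbolic, satisfies $W^u(p)\subseteq X$, and has only transverse homoclinic points, and
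\item some periodic point $p\in X$ has a homoclinic point and has $W^u(p)$ dense in $X$.
\end{itemize}
\end{definition}

The first condition holds for all attracting sets of a generic diffeomorphism, by the Kupka--Smale theorem. Every mixing hyperbolic attractor other than a point, such as a solenoid, a Plykin attractor or a transitive Anosov diffeomorphism, satisfies both conditions. If the diffeomorphism is nondegenerate, such an attractor is thus a strange attractor for generic $\varphi$.

\begin{theorem}\label{th:attractor}
Two strange attractors $(X,T,\varphi)$ and $(Y,S,\psi)$ have the same allowed patterns if and only if equation~(\ref{eq:conj}) holds for an increasing homeomorphism $h$ and a bijection $F:X\to Y$ such that $F$ and $F^{-1}$ are smooth.
\end{theorem}

Before giving the proof, consider any two smooth diffeomorphisms with smooth observables, and compact invariant sets $X,Y$ related by homeomorphisms as in equation~(\ref{eq:conj}). Suppose that $p$ and $q=F(p)$ are hyperbolic periodic points with $W^u(p)\subseteq X$ and $W^u(q)\subseteq Y$, and let $k$ be twice their period. The backward iterates under $T^k$ of a compact disc in $W^u(p)$ converge uniformly to $p$. The corresponding statement then holds for its image under $F$, which therefore lies in a compact disc of $W^u(q)$. By symmetry, $F$ restricts to a homeomorphism between the manifolds $W^u(p)$ and $W^u(q)$, and their dimensions agree.

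When this dimension is one, linearization gives smooth parametrizations $P:\R\to W^u(p)$ and $Q:\R\to W^u(q)$, which are analytic if $T$ and $S$ are, such that
$$T^kP(s)=P(\lambda s),\qquad S^kQ(s)=Q(\nu s)$$
for some $\lambda,\nu>1$. The homeomorphism $\eta=Q^{-1}\circ F\circ P$ of $\R$ satisfies
\begin{equation}\label{eq:eta}\eta(\lambda s)=\nu\,\eta(s)\quad\mbox{and}\quad h\circ\varphi_i\circ P=\psi_i\circ Q\circ\eta.\end{equation}

\begin{lemma}\label{lem:eta}
In this situation, suppose that $(\varphi_0,\dots,\varphi_{m-1})$ is injective on $X$, and that $\varphi_i\circ P$ and $\psi_i\circ Q$ have nonzero derivative at $0$ for $0\le i<m$. Suppose also that $p$ has a homoclinic point $z$ such that both $z$ and $F(z)$ are transverse. Then $\eta$ is linear.
\end{lemma}

\begin{proof}
For $0\le i<m$, define smooth real functions near $p$ and near $q$, respectively, by
$$\rho_i=(\varphi_i\circ P)^{-1}\circ\varphi_i,\qquad \tilde\rho_i=(\psi_i\circ Q)^{-1}\circ\psi_i,$$
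using the local inverses at $0$. They are projections onto the unstable manifolds along level sets, so $\rho_i\circ P$ and $\tilde\rho_i\circ Q$ are the identity near $0$. If $w\in X$ is near $p$, applying $h$ to the equality $\varphi_i(w)=\varphi_i(P(\rho_i(w)))$ gives
\begin{equation}\label{eq:rho}\tilde\rho_i(F(w))=\eta(\rho_i(w)).\end{equation}

Fix a small arc $\tilde\Gamma=Q([-\tilde\epsilon,\tilde\epsilon])$, and then a much smaller arc $\Gamma=P([-\epsilon,\epsilon])$. By the inclination lemma, there are arcs $\Gamma_n\subset W^u(p)$ through $T^{kn}z$ and $\tilde\Gamma_n\subset W^u(q)$ through $S^{kn}F(z)$ that converge in the $C^1$ topology to $\Gamma$ and $\tilde\Gamma$. For large $n$ they have the following two properties.
\begin{itemize}
\item $F(\Gamma_n)\subseteq\tilde\Gamma_n$. Indeed, $F(\Gamma_n)$ is an arc of $W^u(q)$ that meets $\tilde\Gamma_n$ and is too close to $q$ to contain an endpoint of $\tilde\Gamma_n$.
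\item $\Gamma_n\cap\Gamma=\emptyset$. Otherwise $\Gamma_n$ would contain the part of $W^u(p)$ between $\Gamma$ and $T^{kn}z$, including $z$, which is at a positive distance from $\Gamma$.
\end{itemize}

Let $w_n$ be the point of $\Gamma_n$ with $\rho_0(w_n)=0$. Since $w_n\ne p$, we have $\varphi_j(w_n)\ne\varphi_j(p)$ for some $j<m$. Passing to a subsequence, $j$ does not depend on $n$. The maps
$$\delta_n=\rho_j\circ(\rho_0|_{\Gamma_n})^{-1},\qquad \tilde\delta_n=\tilde\rho_j\circ(\tilde\rho_0|_{\tilde\Gamma_n})^{-1}$$
converge in the $C^1$ topology to the identity on a fixed neighborhood of $0$. We have $\delta_n(0)\ne0$, and by equation~(\ref{eq:rho}), $\eta\circ\delta_n=\tilde\delta_n\circ\eta$ on a fixed neighborhood of $0$.

We now rescale, as in~\cite{Nak,Reb}. Choose integers $r_n\to\infty$ with $1\le|\lambda^{r_n}\delta_n(0)|<\lambda$, and pass to a subsequence such that $\lambda^{r_n}\delta_n(0)\to a\ne0$. Then $\nu^{r_n}\tilde\delta_n(0)=\eta(\lambda^{r_n}\delta_n(0))\to\eta(a)$. For each $s\in\R$ and large $n$, equation~(\ref{eq:eta}) gives
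$$\eta\big(\lambda^{r_n}\delta_n(\lambda^{-r_n}s)\big)=\nu^{r_n}\tilde\delta_n\big(\nu^{-r_n}\eta(s)\big).$$
The derivatives of $\delta_n$ and $\tilde\delta_n$ tend uniformly to $1$, so in the limit we obtain
$$\eta(a+s)=\eta(a)+\eta(s)\quad\mbox{for all }s\in\R.$$
The numbers $a$ with this property form a closed subgroup of $\R$. It is nontrivial, and it is closed under division by $\lambda$ by equation~(\ref{eq:eta}). Hence it is all of $\R$, and $\eta$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:attractor}]
Suppose that $\Al(X)=\Al(Y)$, and take $F$ and $h$ from Corollary~\ref{cor:conj}. Let $p\in X$ be a periodic point with a homoclinic point and a dense unstable manifold. Then $q=F(p)$ has the same properties in $Y$, so by symmetry it is enough to show that $F$ is smooth. An infinite mixing set contains no sink, so each periodic point of $X$ lies on a leaf contained in $X$. By Lemma~\ref{lem:F}, it remains to show that $h$ is smooth on $\Io$.

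If $\dim W^u(p)\ge2$, this is Lemma~\ref{lem:bootstrap}. If $\dim W^u(p)=1$, then Lemma~\ref{lem:eta} applies by (R1) and (R3), and so $h\circ\varphi\circ P=\psi\circ Q\circ\eta$ is smooth. Let $c\in\Io$. The function $\varphi\circ P-c$ takes both signs. If all its zeros were critical points, then by (R3) it would have just one zero, at a local extremum, which is impossible. Thus $\varphi\circ P$ has a smooth local inverse near $c$, and $h$ is smooth near $c$.
\end{proof}

\begin{corollary}\label{cor:invariants}
The set of allowed patterns of a strange attractor determines its Hausdorff dimension and the unstable eigenvalues of its periodic orbits. Among hyperbolic strange attractors, it also determines the entropy and the positive Lyapunov exponents of the Sinai--Ruelle--Bowen measure.
\end{corollary}

\begin{proof}
By compactness, the conjugacy $F$ is bi-Lipschitz. It restricts to a diffeomorphism between corresponding unstable manifolds. In the hyperbolic case, the Sinai--Ruelle--Bowen measure is the unique invariant probability measure with absolutely continuous conditional measures on unstable manifolds, so it is preserved by $F$.
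\end{proof}

\section{Examples}\label{sec:examples}

The following examples relate our results to $\beta$-shifts and show the role of the hypotheses.

\begin{enumerate}\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The map $M_\beta$ is transitive, and it has the same patterns as the $\beta$-shift. By Theorem~\ref{th:rigid}, up to order-isomorphism no other transitive signal space has this set of patterns. For $\beta<\beta'$, the inclusion $\Al(M_\beta)\subseteq\Al(M_{\beta'})$ from~\cite{Elibeta} corresponds to the order-embedding that reads the base-$\beta$ digits of a number in base $\beta'$. This embedding has jumps, and the inclusion is strict.

\item The shift-complexity $B(\pi)$ of~\cite{Elibeta} has the property that $\pi\in\Al(M_\beta)$ exactly when $\beta>B(\pi)$. By Theorem~\ref{th:incl}, for every transitive signal space $K$,
$$\sup\{B(\pi):\pi\in\Al(K)\}=\inf\{\beta>1:K\mbox{ has an order-embedding in }K_{M_\beta}\}.$$

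\item For $0<s<1$, consider the map that sends each of $[0,s)$ and $[s,1)$ onto $[0,1)$ by an increasing affine function. All these maps are order-isomorphic to $M_2$. Their Lyapunov exponents for Lebesgue measure, $-s\log s-(1-s)\log(1-s)$, take every value in $(0,\log2]$. So Corollary~\ref{cor:invariants} has no analogue for interval maps.

\item Transitivity of $K'$ is needed in Theorem~\ref{th:rigid}. A map that acts as a copy of $M_2$ on each half of $[0,1]$ has the same patterns as $M_2$.

\item Chaos alone is not enough. The space of all signals with entries in $[0,1]$ and its subspace defined by $|x_{i+1}-x_i|\le1/2$ are both chaotic, and both allow all permutations. They are not order-isomorphic, since every increasing homeomorphism of $[0,1]$ maps the first space to itself.
\end{enumerate}

\section{The forbidden patterns of the H\'enon map}\label{sec:henon}

Genericity statements do not apply to a specific observable. In this section we use the analytic case of Theorem~\ref{th:rigid} to treat a standard example, namely the series defined by
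$$x_{i+1}=1-ax_i^2+bx_{i-1},\qquad a>0,\quad 0<b<1.$$
These are the signals of $T(x,y)=(1-ax^2+by,\,x)$ with the observable $\varphi(x,y)=x$.

There are two fixed points $(c,c)$, one with $c>0$ and one with $c<0$. Their eigenvalues are the roots of $\xi^2+2ac\,\xi-b$, which have opposite signs, and the eigenvectors are $(\xi,1)$. The negative fixed point is a saddle whose unstable eigenvalue is positive. At the positive fixed point $p$, the eigenvalue of larger modulus is negative.

We say that $(a,b)$ is a \emph{chaotic parameter} if $p$ is a saddle with a transverse homoclinic point, the closure $X_{a,b}$ of $W^u(p)$ is compact, and $(X_{a,b},T,\varphi)$ is chaotic. The chaotic parameters include a set of positive Lebesgue measure near $(2,0)$. Indeed, for such a set $X_{a,b}$ is an attractor and is the support of a mixing invariant measure~\cite{BC,BY}, and transverse homoclinic points exist for $a$ near $2$ and small $b$~\cite{Mar}.

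\begin{theorem}\label{th:henon}
If $(a,b)$ and $(a',b')$ are chaotic parameters and $\Al(X_{a,b})=\Al(X_{a',b'})$, then $a=a'$ and $b=b'$.
\end{theorem}

\begin{proof}
Denote the two systems by $(X,T,\varphi)$ and $(Y,S,\psi)$. A point is determined by the first two entries of its signal, so only fixed points have constant signals, and the systems are analytic. Corollary~\ref{cor:conj} gives $F$ and $h$ satisfying equation~(\ref{eq:conj}). The map $F$ embeds the local unstable manifold of $p$ in that of the fixed point $F(p)$. Since $T$ reverses the orientation of $W^u(p)$, the point $F(p)$ must be the positive fixed point $q$ of $S$.

Let $z$ be a transverse homoclinic point of $p$. We claim that $F(z)$ is transverse as well. If $e\neq0$ is tangent to $W^u(p)$ at $z$, the direction of $DT^ie$ tends to the unstable direction at $p$. Hence $d\varphi_i(e)$ is nonzero and alternates in sign for large $i$, so the functions $\varphi_i$ are alternately increasing and decreasing along $W^u(p)$ near $z$. By equation~(\ref{eq:eta}), the same holds for the functions $\psi_i$ along $W^u(q)$ near $F(z)$. If a vector $e'\ne0$ were tangent to both $W^u(q)$ and $W^s(q)$ at $F(z)$, the direction of $DS^ie'$ would tend to the stable direction at $q$, whose eigenvalue is positive. Then $d\psi_i(e')$ would be nonzero and of constant sign for large $i$. This contradiction proves the claim.

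By Lemma~\ref{lem:eta}, $\eta$ is linear. Writing $p=(c,c)$, equation~(\ref{eq:eta}) shows that $h$ is analytic near $c$. Since $h$ maps signals to signals,
\begin{equation}\label{eq:henon} h(1-ax^2+by)=1-a'h(x)^2+b'h(y)\quad\mbox{for all }(x,y)\in X.\end{equation}
Both sides are analytic near $p$. The arcs $\Gamma_n$ in the proof of Lemma~\ref{lem:eta} are disjoint from $\Gamma$ and converge to it, so they meet each vertical line near $p$ in infinitely many points of $X$ close to $p$. Therefore equation~(\ref{eq:henon}) holds on a whole neighborhood of $p$.

Differentiating with respect to $x$ and $y$ gives $-2abx\,h''(1-ax^2+by)=0$. Hence $h(x)=\alpha x+\gamma$ near $c$, with $\alpha>0$. In equation~(\ref{eq:henon}), the coefficient of $x$ now gives $\gamma=0$, the constant term gives $\alpha=1$, and the remaining coefficients give $a=a'$ and $b=b'$.
\end{proof}

Our results leave some natural questions open. The main one is quantitative: how accurately do the allowed patterns of a fixed length $n$ determine the dimension of an attractor, or the parameters $a$ and $b$? One can also ask whether Theorem~\ref{th:attractor} extends to totally disconnected sets such as horseshoes, which contain no arcs. Finally, we do not know whether the sets $\Al(X_{a,b})$ for two different chaotic parameters can be nested, as those of $\beta$-shifts are.

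\end{document}
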